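# Integrable pressure for three-dimensional pore-pressure-activated Bingham flows without wall slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbatiello, Los, Málek and Souček constructed global weak solutions with an integrable pressure for a Bingham fluid whose yield stress depends on the pore pressure. They required the fluid to be able to slip along a $C^{1,1}$ wall. We prove existence with an integrable pressure under the no-slip condition, in every bounded Lipschitz domain, and also for shear-thickening laws. The solutions satisfy the local energy inequality up to the boundary. For stick–slip walls of class $C^{2,1}$ we bound the pressure independently of the friction parameters and pass to the no-slip limit.

## 1. Problem and results

### 1.1. The system

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Put $\Gamma=\partial\Omega$, $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\Gamma$. The velocity $v$, pressure $p$, extra stress $S$ and pore pressure $\theta$ satisfy
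$$
\begin{gathered}
\partial_tv+v\cdot\nabla v-\operatorname{div}S+\nabla p=b,\qquad \operatorname{div}v=0,\\
\partial_t\theta+v\cdot\nabla(\theta-p_s)-K\Delta\theta=g,\\
S\in\partial W_\tau(Dv),\qquad W_\tau(A)=\tau|A|+\Phi(A),\qquad \tau=\hat\tau(p_s-\theta),
\end{gathered}\tag{1.1}
$$
with $\partial_n\theta=0$ on $\Sigma$ and initial data $v_0,\theta_0$. Here $Dv$ is the symmetric gradient, $K>0$, and $\hat\tau:\mathbb R\to[0,\infty)$ is Lipschitz.

The potential $\Phi\in C^1(\mathbb R^{3\times3}_{\rm sym})$ satisfies $\Phi\ge0=\Phi(0)$. We assume that, for some $q\in[2,\infty)$, $c_0,\nu>0$ and $R\ge0$,
$$
c_0|A|^q-c_0^{-1}\le\Phi(A)\le c_0^{-1}(1+|A|^q),\qquad \Phi-\nu F^2\ \text{is convex},\tag{1.2}
$$
where $F(A)=(|A|-R)^+$. The Bingham model of [1] is $\hat\tau(y)=q_*y^+$, $\Phi(A)=\nu|A|^2$. For $q\ge2$, condition (1.2) also covers the Herschel–Bulkley laws and the laws $\Phi'(A)=2\nu|A|^{q-3}(|A|-\delta_*)^+A$ of [2].

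We consider two settings.

* **(N) No slip.** $\Omega$ is Lipschitz, $\Phi$ satisfies (1.2), and $v=0$ on $\Sigma$. We put $U=W^{1,q}_0(\Omega)^3$ and $j=0$.
* **(S) Stick–slip.** $\Omega$ is $C^{1,1}$, $q=2$, $\Phi(A)=\nu|A|^2$, and $v\cdot n=0$. The tangential part $s$ of $-Sn$ belongs to $\partial j(v)$, where $j(\xi)=s_*|\xi|+\frac{\gamma_*}2|\xi|^2$ and $s_*,\gamma_*\ge0$. We put $U=\{w\in H^1(\Omega)^3:w\cdot n=0\}$.

### 1.2. Previous results

The main theorem of [1] gives, in setting (S), a global weak solution with
$$
p=p_1+p_2,\qquad p_1\in L^2(Q),\quad p_2\in L^{5/4}(0,T;W^{1,5/4}).\tag{1.3}
$$
It assumes $\theta_0\in L^\infty$ and $g\in L^m(Q)$ with $m>5/2$. Abbatiello, Bulíček, Los, Málek and Souček [2] extended it to $\theta_0\in L^2$, $b\in L^2(Q)$, $g=-\operatorname{div}b$ and $p_s\in L^5(Q)$, with a second activation threshold. They also stated a pressure-free result for Lipschitz domains and $q>6/5$.

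Both papers obtain the pressure from a Neumann problem containing the wall traction $s$. The resulting bounds depend on $s_*$ and $\gamma_*$, and the construction fails for no-slip walls. The authors of [1] give this obstruction as their reason for imposing slip.

For no-slip non-Newtonian flows, weak solutions exist [4, 7, 21], but the general theory gives a pressure that is only a distribution in time. An integrable pressure is known for Newtonian fluids [20]. The global regularity results [6, 15] concern fluids without yield stress and $q\ge11/5$. Recent boundary regularity results for Bingham fluids [9, 12] require perfect slip, a yield stress vanishing on $\Gamma$, and $\nabla v$ in place of $Dv$.

I know of no earlier result giving an integrable pressure for large-data three-dimensional no-slip Bingham flow, even with constant yield stress in a smooth domain. The same applies to power-law fluids with $2<q<11/5$.

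### 1.3. New results

Let $H$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^3$, and let $P$ be the projection onto $H$. Put $V=U\cap H$ and $V_0=W^{1,q}_0(\Omega)^3\cap H$. We write $\|\cdot\|_m$ for the $L^m$ norm, and $L^{3,\infty}$, $L^{6,2}$ for Lorentz spaces. The data satisfy
$$
v_0\in H,\quad\theta_0\in L^2,\quad b,g\in L^2(Q),\quad p_s\in L^2(0,T;W^{1,3}),\quad\partial_tp_s\in L^1(0,T;L^2).\tag{D}
$$

A *weak solution* consists of
$$
v\in C_w([0,T];H)\cap L^q(0,T;V),\qquad\theta\in C_w([0,T];L^2)\cap L^2(0,T;H^1),
$$
a stress $S\in L^{q'}(Q)$ and a tangential field $s\in L^2(\Sigma)$. We require that $S\in\partial W_\tau(Dv)$ and $s\in\partial j(v)$ almost everywhere, that the initial data be attained strongly in $L^2$, and that
$$
\tfrac d{dt}(v,w)+(v\cdot\nabla v,w)+(S,Dw)+(s,w)_\Gamma=(b,w),\tag{1.4}
$$
$$
\tfrac d{dt}(\theta,z)+(v\cdot\nabla(\theta-p_s),z)+K(\nabla\theta,\nabla z)=(g,z)\tag{1.5}
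$$
in $\mathcal D'(0,T)$ for all $w\in V$ and $z\in H^1$.

A function $p\in L^1(0,T;L^{q'})$ is *its pressure* if (1.4) holds for all $w\in U$ after adding $(p,\operatorname{div}w)$ to the right side. The solution is *suitable* if, in addition, $pv\in L^1(Q)$ and
$$
\begin{aligned}
\int_Q\phi\,S:Dv+\int_\Sigma\phi\,s\cdot v\le{}&\frac12\int_\Omega\phi(0)|v_0|^2+\int_Q\Big(\frac{|v|^2}2\partial_t\phi+\phi\,b\cdot v\Big)\\
&+\int_Q\Big(\Big(\frac{|v|^2}2+p\Big)v-Sv\Big)\cdot\nabla\phi
\end{aligned}\tag{1.6}
$$
for all $0\le\phi\in C_c^\infty([0,T)\times\overline\Omega)$.

**Theorem 1.** *Assume (D) and either (N) or (S). There is a suitable weak solution with*
$$
\begin{aligned}
&\|p\|_{L^{q'}(Q)+L^r(0,T;L^2)}+\|\partial_tv\|_{L^r(0,T;(H^1)^*)}\\
&\qquad+\int_0^T\big(\|\nabla v\|_{L^{3,\infty}}+\|\nabla\theta\|_{L^{3,\infty}}+\|\partial_tv\|_2^{2/3}\big)\,dt\le C.
\end{aligned}\tag{1.7}
$$
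*Here $r=1$ if $q=2$, and $r=r(q)>1$ if $q>2$. In setting (S) with $\Omega\in C^{2,1}$, the constant $C$ is independent of $s_*$ and $\gamma_*$.*

In particular, the model of [1] has a no-slip solution with $p\in L^1(0,T;L^2(\Omega))$ in every bounded Lipschitz domain.

**Theorem 2.** *Let $\Omega\in C^{2,1}$. Take the solutions constructed in Theorem 1 for (S), with fixed data and $s_*^k+\gamma_*^k\to\infty$. A subsequence converges to a suitable no-slip solution satisfying (1.7). Precisely, $v_k\to v$, $\theta_k\to\theta$ and $S_k\rightharpoonup S$ in $L^2(Q)$, and $\int_Qp_k\phi\to\int_Qp\phi$ for every $\phi\in C([0,T];L^2)$.*

In smooth domains we recover the exact pressure class of [1] without slip.

**Theorem 3.** *In setting (N), let $\Omega$ be smooth and $\Phi(A)=\nu|A|^2$. Assume (D), $\theta_0\in L^6$ and $p_s\in L^8(0,T;W^{1,5})$. Then the pressure constructed in Theorem 1 satisfies (1.3) on $(t_0,T)$ for every $t_0>0$. If $v_0\in V_0$, it does so on $(0,T)$.*

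Compared with [1], hypothesis (D) asks less of $\theta_0$ and $g$, but it requires $b\in L^2(Q)$ and some differentiability of $p_s$. For fixed friction parameters, [1, 2] therefore cover some data that we do not. In the physical model with gravity forcing one has $g=\partial_tp_s$, and (D) then follows from the hypothesis "$p_s\in L^m(0,T;W^{1,m})$, $m>10$" of [1] together with its hypothesis on $g$.

Some restriction on $b$ is necessary without slip. The next statement is a version of a phenomenon found by Koch and Solonnikov [13] for the Stokes system.

**Proposition 4.** *Let $\Omega$ be a ball, $T=2\pi$, $\Phi(A)=\nu|A|^2$, $g=0$, $v_0=0$, and let $p_s,\theta_0$ be constants. For some $b\in L^\infty(0,T;(H^1)^*)$ there is a no-slip weak solution with $v\in C([0,T];V_0)$ that admits no pressure in $L^1(Q)$.*

**Method.** We avoid $H^2$ regularity. Savaré's translation method [18], with a solenoidal correction as in [14], gives an endpoint estimate for $\nabla v$ in $L^{3,\infty}$. Related estimates are in [5] for the linear problem and in [17] for friction conditions. The endpoint estimate suffices for the weighted argument of Foias, Guillopé and Temam [8], which controls a small power of $\|P\operatorname{div}S\|_2$. Interpolating this with the energy bound across a boundary layer gives the pressure.

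## 2. Tools in Lipschitz domains

We use Korn's inequality and Bogovskii's operator $\mathcal B$ [10]. The latter is a right inverse of the divergence, bounded from mean-zero $L^m$ to $W_0^{1,m}$ for all $1<m<\infty$. We also use the Lorentz forms of the Sobolev and Hölder inequalities [16]:
$$
\|f\|_{L^{6,2}}\le C\|f\|_{H^1},\qquad\|f_1f_2\|_2\le C\|f_1\|_{L^{6,2}}\|f_2\|_{L^{3,\infty}}.\tag{2.1}
$$

Unless stated otherwise, functions on $\Omega$ are extended by zero. Elements of $H$ are then divergence-free in $\mathbb R^3$. Write $\delta_hf=f(\cdot+h)-f$ and
$$
[f]_{m,\alpha}=\|f\|_m+\sup_{h\ne0}|h|^{-\alpha}\|\delta_hf\|_{L^m(\mathbb R^3)},\qquad[f]=[f]_{2,1/2}.
$$
The mollification $f_\lambda$ at scale $\lambda$ satisfies $\|f-f_\lambda\|_2+\lambda\|\nabla f_\lambda\|_2\le C\lambda^{1/2}[f]$. Sobolev's inequality and $(L^2,L^6)_{1/2,\infty}=L^{3,\infty}$ therefore give
$$
\|f\|_{L^{3,\infty}}\le C[f].\tag{2.2}
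$$

Since $\Omega$ is Lipschitz, there are finitely many $\eta_i\in C_c^\infty(\mathbb R^3;[0,1])$ with $\sum\eta_i=1$ near $\overline\Omega$, and truncated open circular cones $\mathcal C_i$ with vertex $0$, such that for $x\in\operatorname{supp}\eta_i$ and $h\in\mathcal C_i$,
$$
x\notin\Omega\Rightarrow x+h\notin\Omega,\qquad x\in\Omega\Rightarrow x-h\in\Omega.\tag{2.3}
$$
Every small $h$ is a difference of two vectors of $\mathcal C_i$ of length at most $C|h|$. Applying this to each $\eta_if$ gives
$$
[f]^2\le C\|f\|_2^2+C\max_i\sup_{h\in\mathcal C_i}\frac1{|h|}\int_{\mathbb R^3}\eta_i|\delta_hf|^2.\tag{2.4}
$$
The same holds with $-\mathcal C_i$ in place of $\mathcal C_i$. We also have the identity
$$
\int_{\mathbb R^3}\eta|\delta_hf|^2=\int_{\mathbb R^3}(\delta_{-h}\eta)|f|^2-2\int_{\mathbb R^3}\eta f\cdot\delta_hf.\tag{2.5}
$$

**Lemma 2.1.**

(a) *For $w\in H^1(\Omega)^3$, we have $[Pw]^2\le C\|w\|_{H^1}\|w\|_2$.*

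(b) *If $\theta\in H^1$, $c\in L^2$ and $K(\nabla\theta,\nabla z)=(c,z)$ for all $z\in H^1$, then $[\nabla\theta]^2\le C(\|c\|_2+\|\nabla\theta\|_2)\|\nabla\theta\|_2$.*

*Proof.* Fix $\eta=\eta_i$ and $h\in\mathcal C_i$. By (2.4), it suffices to estimate the last integral in (2.5).

(a) Write $\psi=Pw=w-\nabla\chi$, with $\chi$ of mean zero, and extend $w,\chi$ boundedly to $H^1(\mathbb R^3)$. By (2.3), $\eta\,\delta_h\psi$ vanishes outside $\Omega$. Since $\operatorname{div}\delta_h\psi=0$,
$$
\int\eta\psi\cdot\delta_h\psi=\int(\eta w+\chi\nabla\eta)\cdot\delta_h\psi=\int\delta_{-h}(\eta w+\chi\nabla\eta)\cdot\psi .
$$
The modulus of this is at most $C|h|\|w\|_{H^1}\|w\|_2$.

(b) Let $G$ be the zero extension of $\nabla\theta$. By (2.3), $z=\eta\,\delta_{-h}\theta$ belongs to $H^1(\Omega)$, and $\|\delta_{-h}\theta\|_{L^2(\Omega\cap\operatorname{supp}\eta)}\le|h|\|G\|_2$. Hence
$$
\Big|\int\eta G\cdot\delta_{-h}G\Big|=\Big|K^{-1}(c,z)-\int_\Omega(\delta_{-h}\theta)\,G\cdot\nabla\eta\Big|\le C|h|(\|c\|_2+\|G\|_2)\|G\|_2.\qquad\square
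$$

Put $\beta=2-3/q$.

**Lemma 2.2.** *There are bounded linear maps $J_\lambda:H\to V_0\cap L^\infty$, $0<\lambda\le1$, with the following properties.*

(a) *They are bounded uniformly in $\lambda$ with respect to each of the norms $L^m$ ($2\le m<\infty$), $L^{3,\infty}$ and $L^{6,2}$. Moreover $J_\lambda\psi\to\psi$ in $L^2$ as $\lambda\to0$.*

(b) *$\|\psi-J_\lambda\psi\|_m+\lambda\|\nabla J_\lambda\psi\|_m\le C\lambda^\alpha[\psi]_{m,\alpha}$ for $1<m<\infty$ and $0<\alpha<1$.*

(c) *$\|J_\lambda\psi\|_{V_0}\le C\lambda^{-\beta}[\psi]$.*

*Proof.* Choose $\rho_i\in C_c^\infty(\mathcal C_i)$ of integral one and set
$$
\psi_i(x)=\int\rho_i(y)\psi(x+\lambda y)\,dy,\qquad\tilde\psi=\sum_i\eta_i\psi_i,\qquad J_\lambda\psi=\tilde\psi-\mathcal B\operatorname{div}\tilde\psi .
$$
The field $\tilde\psi$ is smooth and, by (2.3), vanishes outside $\Omega$. Thus $J_\lambda$ maps $H$ boundedly into $W^{1,m}_0\cap H$ for every finite $m$.

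In $\Omega$ we have $\operatorname{div}\tilde\psi=\sum\nabla\eta_i\cdot(\psi_i-\psi)$. Therefore
$$
\|\mathcal B\operatorname{div}\tilde\psi\|_{W^{1,m}}\le C\sum_i\|\psi_i-\psi\|_m .
$$
This proves (a); for the two Lorentz norms, use the case $m=2$ and (2.1).

Derivatives of $\rho_i$ have integral zero, so for $k\ge1$,
$$
\|\psi_i-\psi\|_m+\lambda^k\|\nabla^k\psi_i\|_m\le C_k\lambda^\alpha[\psi]_{m,\alpha}.
$$
This proves (b). It also gives $\|\nabla\psi_i\|_2\le C\lambda^{-1/2}[\psi]$ and
$$
\|\nabla\psi_i\|_\infty\le C\|\nabla\psi_i\|_2^{1/4}\|\nabla^3\psi_i\|_2^{3/4}\le C\lambda^{-2}[\psi].
$$
Interpolation and Poincaré's inequality yield $\|\psi_i\|_{W^{1,q}}\le C\lambda^{-\beta}[\psi]$, which implies (c). $\square$

**Lemma 2.3.** *For $a,\psi\in H$ and $\sigma,\lambda\in(0,1]$,*
$$
|(a,J_\sigma\psi)|\le C\big(\lambda^{1/2}\|a\|_2+\lambda^{-\beta}\|a\|_{V_0^*}\big)[\psi].
$$

*Proof.* If $\sigma\ge\lambda$, use Lemma 2.2(c). Otherwise write $J_\sigma\psi=(J_\sigma\psi-J_\lambda\psi)+J_\lambda\psi$, and apply (b) to the first term and (c) to the second. $\square$

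## 3. A stationary estimate

**Proposition 3.1.** *Let $0\le\tau\in H^1$, $v\in V$, $S\in\partial W_\tau(Dv)$, and let $s\in\partial j(v)$ be tangential. Suppose that, for some $a\in H$,*
$$
(S,Dw)+(s,w)_\Gamma=(a,w)\qquad\text{for all }w\in V.\tag{3.1}
$$
*Put*
$$
\mathcal E=1+\|v\|_{W^{1,q}}^q+\int_\Gamma j(v),\qquad M=(\|a\|_2+\|\tau\|_{H^1})\mathcal E^{1/2}+\mathcal E .
$$
*Then $\|\nabla v\|_{L^{3,\infty}}^2\le CM$. In setting (S) with $\Omega\in C^{2,1}$, the constant is independent of $s_*,\gamma_*$.*

*Proof.* Write $S=Z+\Phi'(Dv)$ with $|Z|\le\tau$. Convexity and (1.2) give $|\Phi'(A)|\le C(1+|A|^{q-1})$.

We start with a common step. Let $\eta$ be a cutoff function and $\hat v$ a locally defined divergence-free field such that $\eta(\hat v-v)\in U$ and
$$
\|\hat v-v\|_{L^m(\Omega\cap\operatorname{supp}\eta)}\le C|h|\|v\|_{W^{1,m}}\qquad(m=2,q).
$$
Test (3.1) with $\eta(\hat v-v)-\mathcal B(\nabla\eta\cdot(\hat v-v))\in V$. Hölder's inequality gives
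$$
\Big|\int_\Omega\eta\,S:D(\hat v-v)+\int_\Gamma\eta\,s\cdot(\hat v-v)\Big|\le C|h|M.\tag{3.2}
$$

*Setting (N).* Take $\eta=\eta_i$, $h\in\mathcal C_i$ and $\hat v=v(\cdot+h)$. This is admissible by (2.3). Both $W_\tau-\nu F^2$ and $F\ge0$ are convex, so
$$
W_\tau(A)-W_\tau(Dv)-S:(A-Dv)\ge\nu|F(A)-F(Dv)|^2 .
$$
Insert $A=D\hat v$, multiply by $\eta$, and use (3.2). Extend $\tau$ boundedly to $H^1(\mathbb R^3)$. Since $Dv=D\hat v=0$ on $\operatorname{supp}\eta\setminus\Omega$, we may integrate over $\mathbb R^3$:
$$
\begin{aligned}
\nu\int\eta|\delta_hF(Dv)|^2&\le\int\eta\big(\tau\,\delta_h|Dv|+\delta_h\Phi(Dv)\big)+C|h|M\\
&=\int\big(\delta_{-h}(\eta\tau)\,|Dv|+(\delta_{-h}\eta)\,\Phi(Dv)\big)+C|h|M\le C|h|M .
\end{aligned}
$$
By (2.4), (2.2) and $|Dv|\le F(Dv)+R$, we get $\|Dv\|^2_{L^{3,\infty}}\le CM$. Finally, $\nabla v=2\nabla\Delta^{-1}\operatorname{div}Dv$ in $\mathbb R^3$, and this singular integral is bounded on $L^{3,\infty}$.

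*Setting (S), $\Omega\in C^{1,1}$.* Rewrite (3.1) as
$$
2\nu(Dv,Dw)+(v,w)_\Gamma=(a,w)-(Z,Dw)+(v-s,w)_\Gamma .
$$
The $W^{1,6}$ estimate for this linear Navier problem in $C^{1,1}$ domains [3] is
$$
\|v\|_{W^{1,6}}\le C\big(\|a\|_2+\|Z\|_6+\|v-s\|_{L^4(\Gamma)}\big).
$$
Use $|s|\le s_*+\gamma_*|v|$, the trace embedding $H^1\subset L^4(\Gamma)$, and $\|\nabla v\|_3^2\le\|\nabla v\|_2\|\nabla v\|_6$. This proves the claim with a constant depending on $s_*,\gamma_*$.

*Setting (S), $\Omega\in C^{2,1}$.* Let $\eta$ be supported in a boundary chart in which $\Omega=\{x_3>\omega(x')\}$. For small $h\in\mathbb R^2$, set
$$
T_hx=(x'+h,\;x_3+\delta_h\omega(x')),\qquad\hat v=v\circ T_h-\big(\delta_h\nabla\omega\cdot v'\circ T_h\big)e_3,
$$
where $v'=(v_1,v_2)$. Within the chart, $T_h$ preserves $\Omega$, $\Gamma$ and volume, and its surface Jacobian is $1+O(|h|)$. Direct computation gives $\operatorname{div}\hat v=0$ and $\hat v\cdot n=0$, so (3.2) applies. By convexity,
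$$
\nu\int_\Omega\eta|D(\hat v-v)|^2\le\int_\Omega\eta\big(W_\tau(D\hat v)-W_\tau(Dv)\big)+\int_\Gamma\eta\big(j(\hat v)-j(v)\big)+C|h|M .
$$
Since $\omega\in C^{2,1}$, the difference $D\hat v-(Dv)\circ T_h$ has local $L^2$ norm at most $C|h|\|v\|_{H^1}$. Also
$$
j(\hat v)\le(1+C|h|)^2j(v\circ T_h),
$$
with $C$ independent of $s_*,\gamma_*$. Changing variables transfers the translation to $\eta$ and $\eta\tau$, so the right side above is at most $C|h|M$. Korn's inequality now gives
$$
\|(\eta v)\circ T_h-\eta v\|_{H^1}^2\le C|h|M .
$$

The trace $f(x')=(\eta v)(x',\omega(x'))$ thus satisfies $\|\delta_hf\|^2_{H^{1/2}}\le C|h|M$. Its mollifications satisfy, for small $\lambda$,
$$
\|f-f_\lambda\|_{H^{1/2}}+\lambda\|f_\lambda\|_{H^{3/2}}\le C(\lambda M)^{1/2}.
$$
Summing over charts, $v|_\Gamma$ has norm at most $CM^{1/2}$ in $(H^{1/2}(\Gamma),H^{3/2}(\Gamma))_{1/2,\infty}$.

Let $Lf$ solve the homogeneous Stokes system with boundary value $f-\frac{x}{3|\Omega|}\int_\Gamma f\cdot n$. By Cattabriga's estimates [10, §IV.6], $L$ maps $H^{1/2}(\Gamma)$ to $H^1$ and $H^{3/2}(\Gamma)$ to $H^2\subset W^{1,6}$. Interpolation gives $\|\nabla L(v|_\Gamma)\|^2_{L^{3,\infty}}\le CM$.

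The remainder $y=v-L(v|_\Gamma)\in V_0$ solves the Dirichlet Stokes problem with force $a+\operatorname{div}Z$. The $W^{-1,6}\to W^{1,6}$ estimate from the same source gives $\|\nabla y\|_6\le C(\|a\|_2+\|\tau\|_6)$. Since $\|\nabla y\|_2\le C\mathcal E^{1/2}$, we obtain $\|\nabla y\|_3^2\le CM$. $\square$

## 4. The regularised problem

### 4.1. A closure lemma

Write $|A|_k=(|A|^2+k^{-2})^{1/2}-k^{-1}$, so that $0\le|A|-|A|_k\le1/k$.

**Lemma 4.1.** *Let $I\subset(0,T)$ be measurable. On this set of times, suppose that $\tau_k\to\tau$ in $L^2$, $v_k\rightharpoonup v$ in $L^q(I;W^{1,q})$, $S_k\rightharpoonup S$ in $L^{q'}$, and $s_k\rightharpoonup s$ in $L^2$. Suppose also that $S_k\in\partial W_{\tau_k}(Dv_k)$ and $s_k\in\partial j(v_k)$.*

(a) *For bounded $\phi\ge0$, $\liminf\int\phi\,S_k:Dv_k\ge\int\phi\,S:Dv$, and likewise for $s_k\cdot v_k$.*

(b) *If $\limsup\int_I[(S_k,D(v_k-v))+(s_k,v_k-v)_\Gamma]\le0$, then $S\in\partial W_\tau(Dv)$ and $s\in\partial j(v)$.*

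*The same holds if the nonsmooth modulus in the $k$th potentials is replaced by $|\cdot|_k$.*

*Proof.* Replacing $\tau_k$ by $\tau$, or $|\cdot|_k$ by $|\cdot|$, changes the integrated potentials by $o(1)$. Convexity therefore gives $\liminf\int\phi W_{\tau_k}(Dv_k)\ge\int\phi W_\tau(Dv)$, and similarly for $j$. Now use
$$
W_{\tau_k}(A)\ge W_{\tau_k}(Dv_k)+S_k:(A-Dv)-S_k:D(v_k-v)
$$
and its boundary analogue. Taking $A=Dv$ proves (a). Under the hypothesis of (b) we obtain, for all $A\in L^q$ and $\xi\in L^2$,
$$
\int_{I\times\Omega}\big(W_\tau(A)-W_\tau(Dv)-S:(A-Dv)\big)+\int_{I\times\Gamma}\big(j(\xi)-j(v)-s\cdot(\xi-v)\big)\ge0 .
$$
Varying $A$ and $\xi$ on arbitrary measurable subsets proves (b). $\square$

### 4.2. Existence and energy bounds

Fix $\varepsilon\in(0,1]$. Following Leray, replace the transporting velocity in (1.4)–(1.5) by $u=J_\varepsilon v$. As initial data take $J_\varepsilon v_0$ and a mollification of $\theta_0$. Define
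$$
\begin{gathered}
E=\int_\Omega W_\tau(Dv)+\int_\Gamma j(v),\qquad Y=1+E+\tfrac K2\|\nabla\theta\|_2^2,\\
\ell=1+\|b\|_2^2+\|g\|_2^2+\|p_s\|_{W^{1,3}}^2+\|\partial_tp_s\|_2\in L^1(0,T).
\end{gathered}
$$

We first record the estimates obtained by testing with $v$ and $\theta$. The transport terms cancel, $(S,Dv)+(s,v)_\Gamma\ge E$, and
$$
|(u\cdot\nabla p_s,\theta)|\le C\|v\|_2\|\nabla p_s\|_3\|\theta\|_{H^1}.
$$
Gronwall's and Korn's inequalities give
$$
\sup_t(\|v\|_2+\|\theta\|_2+\|\tau\|_2)+\int_0^TY\,dt\le C,\qquad\|v\|^q_{W^{1,q}}+\|S\|_{q'}^{q'}\le CY,\tag{4.1}
$$
$$
\|v(t)\|_2^2\le\|v(0)\|_2^2+C\int_0^t\ell,\qquad\|\theta(t)\|_2^2\le\|\theta(0)\|_2^2+C\int_0^t\ell.\tag{4.2}
$$
These constants are independent of $\varepsilon,s_*,\gamma_*$.

**Claim.** The regularised problem has a solution with
$$
v\in H^1(0,T;H)\cap L^\infty(0,T;V),\qquad\theta\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1).\tag{4.3}
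$$

To prove this, choose increasing finite-dimensional subspaces of $V$ and $H^1$ that contain the initial data and have dense unions. In the $k$th Galerkin system replace the nonsmooth modulus by $|\cdot|_k$. Carathéodory's theorem and (4.1), with the smoothed potentials, give solutions on $[0,T]$ with $\|u\|_{L^\infty(Q)}\le C_\varepsilon$. Testing with the time derivatives gives
$$
\|\partial_t\theta\|_2^2+K\tfrac d{dt}\|\nabla\theta\|_2^2\le C_\varepsilon(\ell+Y),\qquad
\tfrac12\|\partial_tv\|_2^2+E'\le C_\varepsilon(\ell+Y)+C\|\partial_t\tau\|_2(1+E).
$$
Since $\|\partial_t\tau\|_2\le C(\|\partial_tp_s\|_2+\|\partial_t\theta\|_2)$, the norms in (4.3) are bounded independently of $k$.

Along a subsequence, $v_k$ and $\theta_k$ converge in $C([0,T];L^2)$, $u_k$ converges in $L^\infty(Q)$, and $S_k$ and the tangential fields $s_k$ converge weakly. The equations pass to the limit. The limit velocity is an admissible test function. Comparing its energy identity with the Galerkin energy identities verifies the hypothesis of Lemma 4.1(b) on $(0,T)$. This proves the claim.

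### 4.3. A weighted estimate

From now on, constants are independent of $\varepsilon$. They depend on $s_*,\gamma_*$ only through Proposition 3.1.

If $q=2$, put $\mu=3$. If $q>2$, choose
$$
\max\Big\{2,\frac{q+1}{q-1}\Big\}<\mu<2+\frac1{2q-3}.\tag{4.4}
$$
This is possible because $2+\frac1{2q-3}-\frac{q+1}{q-1}=\frac{2(q-2)^2}{(2q-3)(q-1)}$. In all cases $2<\mu\le3$.

Set
$$
f_1=b-u\cdot\nabla v,\quad f_2=g-u\cdot\nabla(\theta-p_s),\quad a=Pf_1-\partial_tv,\quad c=f_2-\partial_t\theta .
$$
For almost every $t$ we have $a\in H$, $c\in L^2$, and
$$
(S,Dw)+(s,w)_\Gamma=(a,w),\qquad K(\nabla\theta,\nabla z)=(c,z)\qquad(w\in V,\ z\in H^1).\tag{4.5}
$$
Put $X=\|a\|_2^2+\|c\|_2^2$ and $G=|\nabla v|+|\nabla\theta|$. Since $\|\tau\|^2_{H^1}\le C\ell Y$, Proposition 3.1 and Lemma 2.1(b) give
$$
\|G\|^4_{L^{3,\infty}}\le C(X+\ell Y)Y.\tag{4.6}
$$
Consequently,
$$
\big\||u|G\big\|_2^2\le C\|v\|^2_{W^{1,q}}\|G\|_2^{2-4/q}\|G\|_{L^{3,\infty}}^{4/q}\le CY^{1+1/q}(X+\ell Y)^{1/q}.
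$$
For $q=2$, the first inequality follows from (2.1) and Lemma 2.2(a). For $q>2$, use $\|u\|_{3q}\le C\|v\|_{W^{1,q}}$ and interpolate $G$ in $L^m$, where $\frac1m=\frac12-\frac1{3q}$. Since $\mu\ge\frac{q+1}{q-1}$, Young's inequality gives, for every $\kappa>0$,
$$
\|f_1\|_2^2+\|f_2\|_2^2\le\kappa X+C_\kappa(Y^\mu+\ell Y).\tag{4.7}
$$

Next we differentiate $Y$ by the usual chain-rule argument for convex functionals. By (4.5) and convexity, for almost all $t,t'$,
$$
Y(t')-Y(t)\ge(a(t),v(t')-v(t))+(c(t),\theta(t')-\theta(t))+(\tau(t')-\tau(t),|Dv(t')|).
$$
Take $t'=t\pm\sigma$, divide by $\sigma$, and let $\sigma\downarrow0$ in distributions. This is justified by (4.3) and $\tau\in W^{1,1}(0,T;L^2)$. We find that $Y\in W^{1,1}(0,T)$ and
$$
Y'=(a,\partial_tv)+(c,\partial_t\theta)+(\partial_t\tau,|Dv|)=-X+(a,f_1)+(c,f_2)+(\partial_t\tau,|Dv|).
$$
The last term is at most $C(\ell+\|c\|_2+\|f_2\|_2)Y^{1/2}$. By (4.7),
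$$
Y'+\tfrac14X\le C(Y^\mu+\ell Y).
$$
Divide by $Y^{\mu-1}$ and integrate. Since $Y\ge1$ and $\mu>2$, we have $\int_0^TY'Y^{1-\mu}\ge-1/(\mu-2)$, whatever the value of $Y(0)$. Hence (4.1) yields
$$
\int_0^T\Lambda\,dt\le C,\qquad\text{where }\Lambda=\ell+Y+XY^{1-\mu}.\tag{4.8}
$$
Note that $\Lambda\ge1$ and $X\le\Lambda^\mu$.

## 5. Proof of Theorem 1

### Step 1. Passing to the limit

Let $\varepsilon_k\to0$, and index the regularised solutions by $k$. By (4.1), the transport terms are bounded in $L^{4/3}(0,T;L^{6/5})$. Thus $\partial_tv_k$ is bounded in $L^{\min\{4/3,q'\}}(0,T;V_0^*)$, and $\partial_t\theta_k$ is bounded in $L^{4/3}(0,T;(H^1)^*)$.

Pass to a subsequence converging weakly in the energy spaces, with $S_k\rightharpoonup S$ and $s_k\rightharpoonup s$. The Aubin–Lions and Arzelà–Ascoli theorems give
$$
\begin{gathered}
v_k\to v\quad\text{in }L^q(Q),\ L^4(0,T;L^2)\text{ and }C_w([0,T];H),\\
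\theta_k\to\theta\quad\text{in }L^2(Q)\text{ and }C_w([0,T];L^2).
\end{gathered}\tag{5.1}
$$
Hence $\tau_k\to\tau$ in $L^2(Q)$. By Lemma 2.2(a), $u_k\to v$ in $L^2(Q)$. Therefore (1.4), (1.5) and (4.2) hold in the limit. Inequality (4.2) and weak continuity give strong attainment of the initial data.

Since $X_k^{1/\mu}$ is bounded in $L^1(0,T)$, the functions
$$
d_k=X_k^{1/2}\big(\|v_k-v\|_2+\|\theta_k-\theta\|_2\big)+\|\tau_k-\tau\|_2
$$
tend to zero in measure, and along a subsequence almost everywhere. Let $Y$ now denote the functional of the limit. By Egorov's theorem, there are sets $I\subset(0,T)$ with arbitrarily small complement on which $d_k\to0$ uniformly and $Y$ is bounded. By (4.5),
$$
(S_k,D(v_k-v))+(s_k,v_k-v)_\Gamma=(a_k,v_k-v)\le d_k.\tag{5.2}
$$
Lemma 4.1(b) gives the constitutive relations on every such $I$, and hence almost everywhere. Thus the limit is a weak solution, and it satisfies (4.1) by lower semicontinuity.

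### Step 2. The limit satisfies the weighted estimate

Convexity and (4.5) give
$$
Y_k\le Y+(a_k,v_k-v)+(c_k,\theta_k-\theta)+(\tau_k-\tau,|Dv|)\le Y+Cd_kY^{1/2}.
$$
So $Y_k\le2Y$ on $I$ for large $k$. By (4.8),
$$
\int_IX_kY^{1-\mu}\,dt\le C,
$$
with $C$ independent of $I$.

Since $Y$ is bounded on $I$, a subsequence of $(a_k,c_k)$ converges weakly in $L^2(I;H\times L^2)$. Its limit $(a,c)$ satisfies (4.5). Those identities determine $(a,c)$ uniquely, so it does not depend on $I$. By lower semicontinuity and exhaustion, (4.8) holds for the limit.

Estimates (4.6) and (4.7) used only (4.1) and (4.5). They therefore also hold for the limit, with $u=v$.

### Step 3. The pressure

This step applies both to the limit and to the regularised solutions, with the same constants.

Fix $w\in H^1(\Omega)^3$ and put $\psi=Pw$. Testing the momentum equation with $J_\sigma\psi\in V_0$ gives
$$
\tfrac d{dt}(v,J_\sigma\psi)=(f_1-a,J_\sigma\psi).\tag{5.3}
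$$
We have $\|a\|_2\le\Lambda^{\mu/2}$. By (4.5) and (4.1), also $\|a\|_{V_0^*}\le C\Lambda^{1/q'}$; the wall traction does not enter this bound. Apply Lemma 2.3 at each time with
$$
\lambda=\Lambda^{-(\mu-2/q')/(1+2\beta)}\le1.
$$
The two terms balance, and we obtain
$$
|(a,J_\sigma\psi)|\le C\Lambda^{1/r_0}[\psi],\qquad\frac1{r_0}=\frac{\mu\beta+1/q'}{1+2\beta}=\frac{\mu(2q-3)+q-1}{5q-6}.
$$
If $q=2$, then $r_0=1$. If $q>2$, then $r_0>1$ by (4.4).

By (2.1), (2.2) and Lemma 2.2(a),
$$
|(f_1,J_\sigma\psi)|\le C\big(\|b\|_2+\|v\|_{H^1}^2\big)[\psi]\le C\big(\Lambda^{1/2}+\Lambda^{2/q}\big)[\psi].
$$
Put $r=\min\{r_0,q/2,4/3\}$. The right side of (5.3) is bounded, independently of $\sigma$, by the integrable function $C\Lambda^{1/r}[\psi]$. For almost every $t$ it converges as $\sigma\to0$, because $f_1(t)-a(t)\in L^2$ by (4.7).

Dominated convergence and Lemma 2.1(a) show that $v\in W^{1,r}(0,T;(H^1)^*)$, with
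$$
\partial_tv=Pf_1-a,\qquad|(\partial_tv,w)|\le C\Lambda^{1/r}\|w\|_{H^1}^{1/2}\|w\|_2^{1/2}\quad\text{for all }w\in H^1(\Omega)^3.\tag{5.4}
$$

Define mean-zero functions $p^{\rm I}$ and $p^{\rm II}$ by
$$
(p^{\rm I},f)=(S,D\mathcal Bf),\qquad(p^{\rm II},f)=(\partial_tv-f_1,\mathcal Bf),\tag{5.5}
$$
for mean-zero $f$ in $L^q$ and $L^2$ respectively. Then $p^{\rm I}$ is bounded in $L^{q'}(Q)$. By (5.4) and the bound on $f_1$ in $L^{4/3}(0,T;L^{6/5})$, $p^{\rm II}$ is bounded in $L^r(0,T;L^2)$. Put $p=p^{\rm I}+p^{\rm II}$. In particular, $pv\in L^1(Q)$.

For $w\in U$ we have $w-\mathcal B\operatorname{div}w\in V$. Hence, for almost every $t$,
$$
(\partial_tv-f_1,w)+(S,Dw)+(s,w)_\Gamma=(p,\operatorname{div}w)\qquad\text{for all }w\in U.\tag{5.6}
$$
So $p$ is the pressure. Finally, (4.6), (4.7) and $\mu\le3$ give $\|G\|_{L^{3,\infty}}+\|\partial_tv\|_2^{2/3}\le C\Lambda$. This proves (1.7), including the asserted uniformity.

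### Step 4. The local energy inequality

For the regularised solutions, take $w=\phi v_k$ in (5.6). This gives (1.6) with equality, with regularised initial data, and with kinetic energy flux $\frac12|v_k|^2u_k$.

Lemma 4.1(a) handles the left side. The sequences $u_k,v_k$ are bounded in $L^{10/3}(Q)$, so they converge to $v$ in $L^3(Q)$. Together with (5.1), this handles every term on the right except the pressure term.

For that term put $z_k=\mathcal B(v_k\cdot\nabla\phi)$ and $z=\mathcal B(v\cdot\nabla\phi)$. By (5.5),
$$
\int_Qp_kv_k\cdot\nabla\phi=\int_0^T\big[(S_k,Dz_k)-(f_{1,k},z_k)+(\partial_tv_k,z_k)\big]\,dt .
$$
By (5.1), $z_k\to z$ in $L^q(0,T;W^{1,q})\cap L^4(0,T;H^1)$. Hence the first two terms converge.

The sequence $z_k$ is bounded in $L^\infty(0,T;H^1)$. It converges in $C([0,T];L^2)$, because $\mathcal B$ is compact as an operator into $L^2$. Given $\sigma>0$, mollification in time yields $\tilde z\in C^1([0,T];H^1)$ with $\|\tilde z\|_{L^\infty H^1}\le C$ and $\|\tilde z-z\|_{L^\infty L^2}\le\sigma$. By (5.4) and (4.8),
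$$
\limsup_k\Big|\int_0^T(\partial_tv_k,z_k-\tilde z)\Big|+\Big|\int_0^T(\partial_tv,z-\tilde z)\Big|\le C\sigma^{1/2}.
$$
Integration by parts and (5.1) give $\int_0^T(\partial_tv_k,\tilde z)\to\int_0^T(\partial_tv,\tilde z)$. Letting $\sigma\to0$ shows that the pressure term converges. This proves (1.6) and completes the proof of Theorem 1. $\square$

## 6. Proof of Theorem 2

The solutions satisfy (4.1), (4.2), (4.5), (4.8) and (5.4) with constants independent of $k$. So (5.1) holds along a subsequence, and $S_k\rightharpoonup S$.

By (4.1), $\int_\Sigma j_k(v_k)\le C$. Since
$$
j_k(\xi)\ge\tfrac12(s_*^k+\gamma_*^k)\min\{|\xi|,|\xi|^2\},
$$
the traces of $v_k$ tend to zero in measure. Hence $v\in L^2(0,T;V_0)$. Equation (1.5) passes to the limit, as does (1.4) for $w\in V_0$.

Because $v|_\Gamma=0$ and $s_k\cdot v_k\ge0$, relation (5.2) gives $(S_k,D(v_k-v))\le d_k$. Lemma 4.1(b), applied with no boundary terms, identifies $S$. Step 2 applies because $j_k(v)=0$, and it gives (4.5) for $w\in V_0$. Step 3 then applies unchanged. Step 4 applies after discarding the nonnegative boundary term from (1.6).

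Finally, (5.5) and integration by parts in time give $\int_Qp_k\phi\to\int_Qp\phi$ for $\phi\in C^1([0,T];L^2)$. The uniform bound on $p_k$ in $L^1(0,T;L^2)$ extends this to $\phi\in C([0,T];L^2)$. $\square$

## 7. Proof of Theorem 3

**Step 1: $\tau\in L^8(Q)$.** In the regularised problem, $g+u\cdot\nabla p_s$ is bounded in $L^2(Q)$, because $u$ is bounded in $L^{10/3}(Q)$ and $\nabla p_s\in L^5(Q)$.

Let $\theta_N$ be the truncation of $\theta$ at $\pm N$. Test with $\theta_N^5$ and put $\zeta=\theta_N^3$. The parabolic Sobolev inequality gives
$$
\|\zeta\|^2_{L^{10/3}(Q)}\le C\Big(\sup_t\|\zeta\|_2^2+\|\nabla\zeta\|^2_{L^2(Q)}\Big)\le C\|\theta_0\|_6^6+C\|\zeta\|^{5/3}_{L^{10/3}(Q)} .
$$
Letting $N\to\infty$ and $\varepsilon\to0$, we get $\theta\in L^{10}(Q)$. Since $p_s\in L^8(Q)$, it follows that $Z=S-2\nu Dv\in L^8(Q)$.

**Step 2: splitting the velocity.** We may assume $v_0\in V_0$; otherwise start at an arbitrarily small time at which $v(t)\in V_0$. We use two facts about the nonstationary Dirichlet Stokes problem in a smooth bounded domain.

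* For a force in $L^{5/4}(Q)$ and initial value in $V_0$, there is a solution $(y,\pi)$ with $\partial_ty,\nabla^2y,\nabla\pi\in L^{5/4}(Q)$ [11].
* For a force $\operatorname{div}Z$ with $Z\in L^8(Q)$ and zero initial value, there is a weak solution with gradient in $L^8(Q)$ [13].

Let $(y,p_2)$ be the first solution, with force $b-v\cdot\nabla v\in L^{5/4}(Q)$, initial value $v_0$, and $p_2$ of mean zero. Then $v-y$ is the second solution. Indeed, their difference solves the homogeneous problem, and testing with the Stokes eigenfunctions shows that it vanishes. Hence $\tilde S=S-2\nu Dy\in L^8(Q)$.

Put $p_1=p-p_2$ and $e=\partial_tv-\partial_ty$. For almost every $t$,
$$
(e,w)+(\tilde S,Dw)=(p_1,\operatorname{div}w)\qquad\text{for all }w\in H_0^1(\Omega)^3.\tag{7.1}
$$

**Step 3: estimating $p_1$.** Let $\|w\|_{H^1_0}\le1$ and $\psi=Pw$. Since $\Omega$ is smooth, $\|\psi\|_{H^1}\le C$. We claim that
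$$
[\psi]_{2,1/2}+[\psi]_{5,1/10}+[\psi]_{8/7,7/8}\le C.
$$
The first bound is Lemma 2.1(a). The second follows from $H^1(\Omega)\subset W^{1/10,5}(\Omega)$, since zero extension is bounded on $W^{\alpha,m}$ for $\alpha<1/m$. The zero extension of $\psi$ is also bounded in $BV(\mathbb R^3)$, so $[\psi]_{1,1}\le C$. Interpolating this with the first bound gives the third.

Since $e$ annihilates gradients, (7.1) yields
$$
(e,w)=(e,\psi-J_\lambda\psi)-(\tilde S,DJ_\lambda\psi).
$$
By Lemma 2.2(b),
$$
|(e,w)|\le C\big(\lambda^{1/2}\|\partial_tv\|_2+\lambda^{1/10}\|\partial_ty\|_{5/4}+\lambda^{-1/8}\|\tilde S\|_8\big).
$$
Put $\Lambda_1=\Lambda+\|\partial_ty\|_{5/4}^{5/4}+\|\tilde S\|_8^8\in L^1(0,T)$ and take $\lambda=\Lambda_1^{-3}$. Since $\|\partial_tv\|_2\le C\Lambda^{3/2}$, the three terms are bounded by $C$, $C\Lambda_1^{1/2}$ and $C\Lambda_1^{1/2}$.

Taking $w=\mathcal Bp_1$ in (7.1) now gives $\|p_1\|_2^2\le C\Lambda_1$. Hence $p_1\in L^2(Q)$. $\square$

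## 8. Proof of Proposition 4

Choose $\varphi\in C_c^\infty(\Omega)^3$ with $\int\varphi\ne0$, and write $\psi=P\varphi=\varphi-\nabla\chi$. The trace of $\psi$ is not zero. Otherwise $\chi$ would be constant on $\Gamma$, so $\int\nabla\chi=0$. Since $\int\psi=0$, this would contradict $\int\varphi\neq0$.

Let $\psi_k$ be the spectral component of $\psi$ for the Dirichlet Stokes operator in $[2^k,2^{k+1})$. If $2^{k/2}\|\psi_k\|_2$ were bounded, then $\|\psi_k\|_{H^{3/4}}\le C2^{-k/8}$. The series $\sum\psi_k$ would converge in $H^{3/4}$, and $\psi$ would have zero trace. So there are $1\le k_1<k_2<\cdots$ with $2^{k_l/2}\|\psi_{k_l}\|_2\ge l^2$. Define
$$
v(t)=\sum_{l\ge1}\frac{2^{-k_l/2}}l\,\sin(2^{k_l}t)\,\frac{\psi_{k_l}}{\|\psi_{k_l}\|_2}.
$$
By orthogonality, $v\in C([0,T];V_0)\cap C^1([0,T];V_0^*)$.

Put $\theta=\theta_0$ and $S=2\nu Dv+\tau Dv/|Dv|$, with $S=0$ where $Dv=0$. Extend $\partial_tv(t)$ to a functional on $H^1(\Omega)^3$ by orthogonal projection onto $V_0$, and define $b$ by the left side of (1.4). Then $b\in L^\infty(0,T;(H^1)^*)$, and we have a weak solution.

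If it had a pressure in $L^1(Q)$, then $t\mapsto(v(t),\varphi)$ would belong to $W^{1,1}(0,2\pi)$. But the derivative of this function has Fourier coefficients $l^{-1}2^{k_l/2}\|\psi_{k_l}\|_2\ge l$, which are unbounded. $\square$

When $\hat\tau=0$, this $v$ is the only Leray–Hopf solution, by weak–strong uniqueness [19]. Thus Theorem 1 in setting (N) cannot be extended to the class of forces $L^2(0,T;W^{-1,2}_n)$ used in [1].
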